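\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\ts}{\mathsf{t}}

\begin{document}
\title[Elliptic $GL(n)$ quantum group and bi-orthogonal functions]
{Elliptic $GL(n)$ quantum group and bi-orthogonal\\ functions for the $A_{n-1}$ elliptic beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

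\begin{abstract}
We compute the matrix elements of the symmetric power corepresentations of the elliptic $GL(n)$ quantum group. In a representation by difference operators they become single terminating elliptic hypergeometric series on the root system $A_{n-1}$. These series are bi-orthogonal on a simplex, with respect to the general $A_{n-1}$ elliptic Jackson summation. We prove that they are also bi-orthogonal with respect to the type~I $A_{n-1}$ elliptic beta integral, with all its parameters free, and we evaluate the norms. For $n=2$ one recovers results of Koelink, van Norden and Rosengren and of Spiridonov.
\end{abstract}
\maketitle

\section{Introduction}

Fusion of the Andrews--Baxter--Forrester model produces the elliptic $6j$-symbols \cite{DJKMO}, which Frenkel and Turaev \cite{FT} wrote as ${}_{10}\omega_9$-series. These series satisfy discrete bi-orthogonality relations \cite{FT,SZ}, as well as continuous ones in which the measure is Spiridonov's elliptic beta integral \cite{Sp}. Koelink, van Norden and Rosengren \cite{KNR} explained the discrete relations by means of the elliptic quantum group of Felder and Varchenko \cite{FV96}. Their main theorem gives the matrix elements of its finite-dimensional corepresentations, and the ${}_{10}\omega_9$-series arise when these elements act in a dynamical representation.

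Several parts of this picture have since been extended. Hartwig \cite{Har} constructed the elliptic $GL(n)$ quantum group as an $\h$-Hopf algebroid and computed the matrix elements of its exterior powers. Rosengren \cite{R11} kept the rank one quantum group but passed to tensor products, and obtained multivariable series that are bi-orthogonal on a finite box. He also raised the possibility of related systems with continuous measures. For symmetric powers in higher rank, explicit series are known in the non-dynamical trigonometric setting, see \cite{BKV} for $SU_q(3)$ and \cite{BM} for the $R$-matrix. On the analytic side, Spiridonov \cite{Sp} conjectured the type~I elliptic beta integral on the root system $A_{n-1}$, and suggested that such integrals may serve as bi-orthogonality measures. Rains \cite{Rai} proved the evaluation, and constructed bi-orthogonal functions for a different integral, of type~II on $BC_n$. We are not aware of any bi-orthogonal system for the type~I $A_{n-1}$ integral with $n>2$.

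The purpose of this paper is to extend the main theorem of \cite{KNR} to every $n$, and to use the resulting functions to construct such a system. Theorem \ref{thm:corep} expresses the matrix elements of the symmetric powers as $(n-1)^2$-fold sums of ordered monomials. Theorem \ref{thm:tau} shows that in Hasegawa's representation \cite{Has} each of them collapses to one $(n-1)$-fold series of the kind studied in \cite{KN,R06}. The same quantities occur as transition coefficients in the work of Ito and Noumi \cite{IN}, whose formula is a sum over set partitions. We deduce bi-orthogonality on a simplex in Theorem \ref{thm:disc}. Finally, Theorems \ref{thm:cont} and \ref{thm:plus} give two explicit bi-orthogonal systems for the beta integral. The first consists of the same functions as the discrete system, and the second is a continuous counterpart of the system in \cite{R11}. We do not treat corepresentations other than symmetric powers, nor the two-index bi-orthogonality of \cite{Sp}.

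In section 2 we fix the definition of the quantum group, and in section 3 we compute the matrix elements. Section 4 contains their evaluation as series and the discrete bi-orthogonality. The continuous bi-orthogonality is proved in section 5.

\medskip
{\bf Notation:} Fix $n\geq2$, numbers $0<|p|,|q|<1$ with $q^m\notin p^\Z$ for $m\neq0$, and a value of $\log q$. Our $q$ is the $q^2$ of \cite{KNR,Har}. Put
$$\theta(z)=\prod_{j\geq0}(1-zp^j)(1-p^{j+1}/z),\qquad [x]=q^{-x/2}\theta(q^x),$$
so that $[-x]=-[x]$. For $k\geq0$ let $[x]_k=[x][x+1]\cdots[x+k-1]$ and $[x]_{-k}=1/[x-k]_k$. For all $k,y\in\Z$,
\begin{equation}\label{eq:poch}
[x]_{k+y}=[x]_k[x+k]_y,\qquad [x]_{-k}=\frac{(-1)^k}{[1-x]_k},\qquad
\frac{[x-y]_k}{[x]_k}=\frac{[1-x]_y}{[1-x-k]_y}.
\end{equation}
Indices run from $1$ to $n$ unless another range is given. For a vector $x$ we write $|x|$ for the sum of its coordinates and $D(x)=\prod_{i<j}[x_i-x_j]$. The unit vectors in $\C^n$ are $\omega_i$, and $\one=\sum_i\omega_i$. Let
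$$\Lambda_N=\{k\in\Z_{\geq0}^n:|k|=N\},\qquad
\Lambda=\{k\in\Z^n:|k|=0,\ k_1,\dots,k_{n-1}\geq0\}.$$
The symbol $\sum_{y\leq l}$ denotes the $(n-1)$-fold sum over all $y\in\Lambda$ with $y_i\leq l_i$ for $i<n$. Continuous parameters are generic, subject to the stated constraints.

\section{Elliptic $GL(n)$ quantum group}

This section collects the classical facts on theta functions that we need, and the definition of the algebra.

\subsection{Theta functions}

For $w\in\C^n$ put $\phi_w(x)=\prod_j[w_j-x]$. The quasi-periodicity of $\phi_w$ depends only on $\zeta=|w|$. Let $\Theta_\zeta$ be the space of entire functions with this quasi-periodicity. It has dimension $n$, and each of its elements is a multiple of some $\phi_w$ with $|w|=\zeta$. For $f\in\Theta_{|\mu|+u}$ one has the Lagrange interpolation formula
\begin{equation}\label{eq:lag}
f(x)=\sum_jf(\mu_j)E_j(x;\mu,u),\qquad
E_j(x;\mu,u)=\frac{[u+\mu_j-x]}{[u]}\prod_{r\neq j}\frac{[\mu_r-x]}{[\mu_r-\mu_j]}.
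\end{equation}

Let $V_N(\zeta)$ be the span of the functions $w\mapsto\phi_w(x_1)\cdots\phi_w(x_N)$ on the hyperplane $|w|=\zeta$. Point evaluations span the dual of $\Theta_\zeta$, so $V_N(\zeta)$ is the space of homogeneous polynomials of degree $N$ on $\Theta_\zeta$, evaluated at $\phi_w$. Hence $\dim V_N(\zeta)=\#\Lambda_N$. Moreover, an element of $V_N(\zeta)$ that vanishes for $w_n=x$ is $\phi_w(x)$ times an element of $V_{N-1}(\zeta)$. For $k\in\Z^n$ we put
$$F_k(\lambda;w)=\prod_{i,j}[w_j-\lambda_i]_{k_i}.$$
If $k\in\Lambda_N$, this equals $\prod_i\phi_w(\lambda_i)\phi_w(\lambda_i-1)\cdots\phi_w(\lambda_i-k_i+1)$ and belongs to $V_N(\zeta)$.

\subsection{The algebra}

Let $\h=\h^*=\C^n$ and
$$\alpha(x,u)=\frac{[u][x+1]}{[u+1][x]},\qquad \beta(x,u)=\frac{[1][x-u]}{[u+1][x]}.$$
The non-zero entries of the elliptic dynamical $R$-matrix $R(\lambda,u)$ are
$$R_{ii}^{ii}=1,\qquad R_{ij}^{ij}=\alpha(\lambda_i-\lambda_j,u),\qquad R_{ij}^{ji}=\beta(\lambda_i-\lambda_j,u),\qquad i\neq j.$$

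\begin{defn}[\cite{Har}]
The algebra $\F_R(M(n))$ is generated by elements $e_{ij}(u)$, which depend on $u\in\C$ only through $q^u$, and by two commuting copies $f(\lambda)$, $f(\mu)$ of the field of meromorphic functions on $\h^*$. The relations are
\begin{gather}
e_{ij}(u)f(\lambda)=f(\lambda-\omega_i)e_{ij}(u),\qquad e_{ij}(u)f(\mu)=f(\mu-\omega_j)e_{ij}(u),\label{eq:shift}\\
\sum_{r,s}R_{ii'}^{rs}(\lambda,u-v)\,e_{rj}(u)e_{sj'}(v)=\sum_{r,s}R_{rs}^{jj'}(\mu,u-v)\,e_{i's}(v)e_{ir}(u),\label{eq:RLL}
\end{gather}
where \eqref{eq:RLL} is imposed for all $u,v$ after multiplication by $[u-v+1]$.
\end{defn}

This is an $\h$-bialgebroid in the sense of \cite{EV}, with
$$\Delta(e_{ij}(u))=\sum_re_{ir}(u)\otimes e_{rj}(u),\qquad \varepsilon(e_{ij}(u))=\delta_{ij}T_{-\omega_i},$$
where $(T_\nu f)(\lambda)=f(\lambda+\nu)$. The elliptic $GL(n)$ quantum group is its localization at the determinant, so all identities below hold there too. In \cite{Har} the Cartan subalgebra is that of $\mathfrak{sl}_n$. This makes no difference, because the coefficients in section 3 depend only on differences of coordinates. For $n=2$ we get the algebra of \cite{KNR}, whose dynamical variable is $\lambda_1-\lambda_2-1$.

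\section{Corepresentations of the elliptic $GL(n)$ quantum group}

The content of a word $(i_1,\dots,i_N)$ is $\omega_{i_1}+\dots+\omega_{i_N}$. For $k,l\in\Lambda_N$ choose a word $(i_1,\dots,i_N)$ of content $k$ and put
\begin{equation}\label{eq:t}
t_{kl}(u)=\sum_{(j_1,\dots,j_N)\text{ of content }l}e_{i_1j_1}(u)e_{i_2j_2}(u+1)\cdots e_{i_Nj_N}(u+N-1).
\end{equation}
We set $t_{kl}=0$ if $k$ or $l$ has a negative coordinate. The next lemma is the usual fusion argument, cf.\ \cite{JKMO,FV97}.

\begin{lemma}\label{lem:word}
The element $t_{kl}(u)$ does not depend on the choice of $(i_1,\dots,i_N)$. Moreover, $\Delta(t_{kl}(u))=\sum_{m\in\Lambda_N}t_{km}(u)\otimes t_{ml}(u)$ and $\varepsilon(t_{kl}(u))=\delta_{kl}T_{-k}$.
\end{lemma}

\begin{proof}
Since $\alpha(x,1)=\beta(-x,1)$, the entry $R_{ii'}^{rs}(\lambda,1)$ is symmetric in its lower indices. Take $u=v+1$ in \eqref{eq:RLL}. The left hand side is symmetric in $i,i'$. The right hand side is a non-zero function of $\mu$ times $\sum e_{i's}(v)e_{ir}(v+1)$, summed over the words $(s,r)$ of content $\omega_j+\omega_{j'}$. So this sum is symmetric in $i,i'$, and adjacent letters of $(i_1,\dots,i_N)$ may be interchanged in \eqref{eq:t}. For the comultiplication, apply $\Delta$ to \eqref{eq:t} and group the intermediate words by content. The counit is clear.
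\end{proof}

In particular, the elements $v_k(u)=e_{i_11}(u)\cdots e_{i_N1}(u+N-1)=t_{k,N\omega_1}(u)$ satisfy
$$\Delta(v_k(u))=\sum_{l\in\Lambda_N}t_{kl}(u)\otimes v_l(u).$$
Thus the $t_{kl}(u)$ are the matrix elements of the $N$-th symmetric power corepresentation, which for $n=2$ is the corepresentation $V^N$ of \cite{KNR}. Splitting off the first letter gives
\begin{equation}\label{eq:recA}
t_{kl}(u)=\sum_je_{ij}(u)\,t_{k-\omega_i,l-\omega_j}(u+1)\qquad\text{if }k_i\geq1.
\end{equation}
We need a second recursion, in which the largest spectral parameter stands on the left. For $l\in\Lambda_N$, $N\geq1$, put
$$\sigma_j(l;\mu)=\frac{[l_j]}{[N]}\prod_{r\neq j}\frac{[\mu_j-\mu_r+l_r]}{[\mu_j-\mu_r]}.$$

\begin{lemma}\label{lem:recB}
For $k,l\in\Lambda_N$, $N\geq1$, and any $j$,
\begin{equation}\label{eq:recB}
\sigma_j(l;\mu)\,t_{kl}(u)=\sum_i\sigma_i(k;\lambda)\,e_{ij}(u+N-1)\,t_{k-\omega_i,l-\omega_j}(u).
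\end{equation}
\end{lemma}

\begin{proof}
We first show that, for $N\geq2$ and $l_s\geq1$,
\begin{equation}\label{eq:scalar}
\sum_{r,j'}R_{rs}^{jj'}(\mu,N-1)\,\sigma_r(l-\omega_s;\mu-\omega_s)=\sigma_j(l;\mu).
\end{equation}
If $s\neq j$, the only term is $\alpha(\mu_j-\mu_s,N-1)\sigma_j(l-\omega_s;\mu-\omega_s)$, which equals $\sigma_j(l;\mu)$ by inspection. If $s=j$, put $\mu'=\mu-\omega_j$. Since $\beta(-1,N-1)=1$, the left hand side is $\sum_r\beta(\mu'_r-\mu_j,N-1)\sigma_r(l-\omega_j;\mu')$. Apply \eqref{eq:lag} to $f(x)=\prod_i[x-\mu_i+l_i]$, with nodes $\mu'$, with $u=1-N$ and at $x=\mu_j$. After division by $[N]\prod_{i\neq j}[\mu_j-\mu_i]$ this is \eqref{eq:scalar}.

We now use induction on $N$, the case $N=1$ being trivial. Let $N\geq2$ and fix $i'$ with $k_{i'}\geq1$. Take \eqref{eq:RLL} with $(u,v)$ replaced by $(u+N-1,u)$. Multiply it from the left by $\sigma_i(k-\omega_{i'};\lambda-\omega_{i'})$ and from the right by $t_{k-\omega_i-\omega_{i'},\,l-\omega_j-\omega_{j'}}(u+1)$, and sum over $i$ and $j'$. Only those $i$ with $k-\omega_i-\omega_{i'}\in\Lambda_{N-2}$ contribute.

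On the left hand side $\omega_i+\omega_{i'}=\omega_r+\omega_s$, so the sum over $j'$ can be done by \eqref{eq:recA}. The result is
$$\sum_r\Big(\sum_{i,s}R_{ii'}^{rs}(\lambda,N-1)\sigma_i(k-\omega_{i'};\lambda-\omega_{i'})\Big)e_{rj}(u+N-1)\,t_{k-\omega_r,l-\omega_j}(u).$$
By \eqref{eq:scalar} this is the right hand side of \eqref{eq:recB}.

On the other side $\omega_j+\omega_{j'}=\omega_r+\omega_s$. Move $\sigma_i$ to the right of $e_{i's}(u)$ by \eqref{eq:shift}, and sum over $i$ by the induction hypothesis for $(k-\omega_{i'},l-\omega_s,u+1)$. This gives
$$\sum_{s:\,l_s\geq1}\Big(\sum_{r,j'}R_{rs}^{jj'}(\mu,N-1)\sigma_r(l-\omega_s;\mu-\omega_s)\Big)e_{i's}(u)\,t_{k-\omega_{i'},l-\omega_s}(u+1),$$
which equals $\sigma_j(l;\mu)t_{kl}(u)$ by \eqref{eq:scalar} and \eqref{eq:recA}.
\end{proof}

For $m\in\Lambda_K$ let $j_1\leq\dots\leq j_K$ be the increasing word of content $m$, and put
\begin{gather*}
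e_i^m(u)=e_{ij_1}(u+K-1)e_{ij_2}(u+K-2)\cdots e_{ij_K}(u),\\
C_m(\mu)=\frac{[1]_K}{\prod_j[1]_{m_j}}\prod_{j<r}\frac{[\mu_j-\mu_r-m_j+1]_{m_j}}{[\mu_j-\mu_r+m_r-m_j+1]_{m_j}}.
\end{gather*}

\begin{thm}\label{thm:corep}
For $k,l\in\Lambda_N$ the matrix elements are given by
$$t_{kl}(u)=\sum\ \prod_iC_{m^i}(\mu-m^{i+1}-\dots-m^n)\;
e_n^{m^n}(u)\,e_{n-1}^{m^{n-1}}(u+k_n)\cdots e_1^{m^1}(u+k_2+\dots+k_n),$$
where the sum is over all $m^1\in\Lambda_{k_1},\dots,m^n\in\Lambda_{k_n}$ with $m^1+\dots+m^n=l$.
\end{thm}

\begin{proof}
For $k=K\omega_i$, Lemma \ref{lem:recB} reads
$$e_{ij}(u+K-1)\,t_{(K-1)\omega_i,m-\omega_j}(u)=\sigma_j(m;\mu)\,t_{K\omega_i,m}(u).$$
Iterating along the increasing word and using \eqref{eq:shift}, we get
$$e_i^m(u)=\prod_{s=1}^K\sigma_{j_s}(m-\nu_s;\mu-\nu_s)\;t_{K\omega_i,m}(u),\qquad \nu_s=\omega_{j_1}+\dots+\omega_{j_{s-1}}.$$
The product equals $1/C_m(\mu)$, so $t_{K\omega_i,m}(u)=C_m(\mu)e_i^m(u)$. Now choose the decreasing word of content $k$ in \eqref{eq:t}. Then
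$$t_{kl}(u)=\sum t_{k_n\omega_n,m^n}(u)\cdots t_{k_1\omega_1,m^1}(u+k_2+\dots+k_n),$$
and it remains to move the coefficients to the left by \eqref{eq:shift}.
\end{proof}

\begin{remark}
For $n=2$ this is \cite[Theorem 3.4]{KNR}. The case $k=N\omega_i$ is an elliptic multinomial theorem. A multinomial theorem for a different algebra of elliptic commuting variables is given in \cite{Sch}.
\end{remark}

\section{Discrete bi-orthogonality for elliptic hypergeometric series}

We let the algebra act on meromorphic functions of $(\lambda,\mu)\in\C^n\times\C^n$. Write
$$(T_{k,l}g)(\lambda,\mu)=g(\lambda-k,\mu-l),\qquad L_{ij}(\lambda,\mu;u)=E_j(\lambda_i;\mu,u).$$
The following representation is the face form of Hasegawa's factorized $L$-operator \cite{Has}. We verify it in our conventions, using the $R$-operator of \cite{SU,FP}.

\begin{prop}\label{prop:rep}
There is a representation $\pi$ of $\F_R(M(n))$ in which $f(\lambda)$ and $f(\mu)$ act by multiplication and $\pi(e_{ij}(u))=\theta(q^u)L_{ij}(\lambda,\mu;u)T_{\omega_i,\omega_j}$.
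\end{prop}

\begin{proof}
The relations \eqref{eq:shift} are clear. Put $G_{jj'}(x,x';u,v)=E_j(x;\mu,u)E_{j'}(x';\mu-\omega_j,v)$. Since $\alpha(-1,\cdot)=0$ and $\beta(-1,\cdot)=1$, the relation \eqref{eq:RLL} is the case $x=\lambda_{i'}$, $x'=\lambda_i-\delta_{ii'}$ of
\begin{multline*}
\alpha(x'-x,u-v)G_{jj'}(x',x;u,v)+\beta(x'-x,u-v)G_{jj'}(x,x';u,v)\\
=\sum_{r,s}R_{rs}^{jj'}(\mu,u-v)G_{sr}(x,x';v,u).
\end{multline*}
Every term has the quasi-periodicity of $\Theta_{|\mu|+v}$ in $x$ and of $\Theta_{|\mu|+u-1}$ in $x'$, and the poles at $x=x'$ on the left cancel. By \eqref{eq:lag} it suffices to compare the two sides at $(x,x')=(\mu_s,\mu_r-\delta_{rs})$. There $G_{jj'}(x,x';\cdot,\cdot)=\delta_{js}\delta_{j'r}$, and both sides equal $R_{rs}^{jj'}(\mu,u-v)$. After multiplication by $\theta(q^u)\theta(q^v)[u-v+1]$ the identity extends to all $u,v$ by continuity.
\end{proof}

Restricting $\mu-\lambda$ to a coset of the root lattice gives dynamical representations. For $n=2$, those used in \cite{KNR} are subquotients of these, up to normalization and a shift of $u$.

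Define $\tau_{kl}$ by
$$\pi(t_{kl}(u))=\theta(q^u)\theta(q^{u+1})\cdots\theta(q^{u+N-1})\,\tau_{kl}(\lambda,\mu;u)\,T_{k,l}.$$
For $k_i\geq1$ in the first line and any $j$ in the second, \eqref{eq:recA} and \eqref{eq:recB} become
\begin{align}
\tau_{kl}(\lambda,\mu;u)&=\sum_jL_{ij}(\lambda,\mu;u)\,\tau_{k-\omega_i,l-\omega_j}(\lambda-\omega_i,\mu-\omega_j;u+1),\label{eq:tauA}\\
\sigma_j(l;\mu)\tau_{kl}(\lambda,\mu;u)&=\sum_i\sigma_i(k;\lambda)L_{ij}(\lambda,\mu;u+N-1)\,\tau_{k-\omega_i,l-\omega_j}(\lambda-\omega_i,\mu-\omega_j;u).\label{eq:tauB}
\end{align}
It follows that the $\tau_{kl}$ are connection coefficients:
\begin{equation}\label{eq:conn}
F_k(\lambda;w)=\sum_{l\in\Lambda_N}\tau_{kl}(\lambda,\mu;u)F_l(\mu;w),\qquad |w|=|\mu|+u.
\end{equation}
Indeed, $F_k(\lambda;w)=\phi_w(\lambda_i)F_{k-\omega_i}(\lambda-\omega_i;w)$ and $\phi_w(\lambda_i)=\sum_jL_{ij}(\lambda,\mu;u)\phi_w(\mu_j)$, so \eqref{eq:conn} follows from \eqref{eq:tauA} by induction on $N$. This point of view is due to Rosengren \cite{R07} for $n=2$, and the functions $F_k$ appear in \cite{IN}.

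To extract the coefficients we need the dual basis. The next lemma is a form of the matrix inversion of Rosengren and Schlosser \cite[Theorem 3.1]{RS}, and its proof is adapted from theirs. Put $\hat\mu=\mu+u\omega_n$ and $\zeta=|\hat\mu|$. For $l\in\Z^n$ with $l_1,\dots,l_{n-1}\geq0$ define
\begin{equation}\label{eq:Phi}
\Phi_l(f)=\sum_{y\leq l}\frac{D(\hat\mu-y)}{D(\hat\mu)}\prod_{i,j}\frac{[\mu_i-\hat\mu_j-l_i]_{y_j}}{[\mu_i-\hat\mu_j+1]_{y_j}}\,f(\hat\mu-y).
\end{equation}

\begin{lemma}\label{lem:Phi}
Let $d=l_1+\dots+l_{n-1}$.

\emph{(i)} If $d\geq1$ and $f(w)=g(w)\prod_j[w_j-\mu_n]_{l_n+1}$ with $g\in V_{d-1}(\zeta)$, then $\Phi_l(f)=0$.

\emph{(ii)} If $k\in\Z^n$, $k_1,\dots,k_{n-1}\geq0$ and $|k|=|l|$, then
$$\Phi_l(F_k(\mu;\cdot))=\delta_{kl}\,\frac{[u]\,D(\mu)}{[u+|l|]\,D(\mu-l)}\prod_{i,j}[\hat\mu_j-\mu_i+1]_{l_i}.$$

\emph{(iii)} The $F_k(\mu;\cdot)$, $k\in\Lambda_N$, form a basis of $V_N(\zeta)$. An element of $V_N(\zeta)$ that vanishes at $\hat\mu-y$ for all $y\in\Lambda$ with $-y_n\leq N$ is zero.
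\end{lemma}

\begin{proof}
Let $X_1,\dots,X_{n-1}$ be non-empty sets with $d+n-1$ points in total. Assume that, modulo the zeros of $[x]$, the points are distinct and no $n$ of them have sum $\zeta$. For $\xi\in X_1\times\dots\times X_{n-1}$ write $w=(\xi,\zeta-|\xi|)$, and put
$$J_X(g)=\sum_\xi\frac{g(w)}{D(\xi)\prod_{i<n}\prod_{x\in X_i\setminus\{\xi_i\}}\phi_w(x)}.$$
We claim that $J_X(g)=0$ for $g\in V_{d-1}(\zeta)$. If $d=1$, then $g$ is constant and exactly one set has two points, say $X_i=\{\xi_i,\xi'\}$. The denominator is $D(\xi,\xi')[\zeta-|\xi|-\xi']$, which is antisymmetric in $\xi_i,\xi'$, so the two terms cancel. If $d>1$, use \eqref{eq:lag} with $n$ of the points as nodes. This reduces us to $g(w)=\phi_w(x)g_1(w)$, where $x\in X_i$ for some $i$ and $g_1\in V_{d-2}(\zeta)$. If $X_i=\{x\}$, all terms vanish. Otherwise $J_X(g)=J_{X\setminus x}(g_1)$, which is zero by induction.

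Now take $X_i=\{\mu_i,\mu_i-1,\dots,\mu_i-l_i\}$, so that $w=\hat\mu-y$. Since $\prod_{i<n}\prod_{j\neq i}[w_j-w_i]=D(-w)D(\xi)$, the coefficient of $g(w)$ in $J_X(g)$ is
$$D(-w)\Big/\prod_{i<n}\prod_j[w_j-\mu_i]_{l_i+1},$$
where for each $i=j$ the one vanishing factor is omitted. Dividing by the coefficient at $y=0$ and using \eqref{eq:poch}, we find
$$\Phi_l(f)=[u]\,D(\mu)\prod_{i,j}[\hat\mu_j-\mu_i+1]_{l_i}\cdot J_X\Big(f(w)\Big/\prod_j[w_j-\mu_n]_{l_n+1}\Big).$$
This proves (i).

For (ii), note that $F_k(\mu;\hat\mu-y)=0$ if $0\leq y_i<k_i$ for some $i<n$. So all terms vanish unless $k_i\leq l_i$ for all $i<n$. If these inequalities hold and $k\neq l$, then $k_n>l_n$ and (i) applies. If $k=l$, only the term $\xi_i=\mu_i-l_i$ of $J_X$ survives. It equals $1/(D(\xi)\phi_w(\mu_n-l_n))=1/(D(\mu-l)[u+|l|])$.

Finally, (ii) and a dimension count show that the $F_k$ and the $\Phi_l$, with $k,l\in\Lambda_N$, are bases of $V_N(\zeta)$ and of its dual. This gives (iii).
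\end{proof}

\begin{thm}\label{thm:tau}
For $k,l\in\Lambda_N$ and $\hat\mu=\mu+u\omega_n$,
\begin{multline*}
\tau_{kl}(\lambda,\mu;u)=\frac{[u+N]\,D(\mu-l)}{[u]\,D(\mu)}\prod_{i,j}\frac{[\hat\mu_j-\lambda_i]_{k_i}}{[\hat\mu_j-\mu_i+1]_{l_i}}\\
\times\sum_{y\leq l}\frac{D(\hat\mu-y)}{D(\hat\mu)}\prod_{i,j}\frac{[\lambda_i-\hat\mu_j+1]_{y_j}\,[\mu_i-\hat\mu_j-l_i]_{y_j}}{[\lambda_i-\hat\mu_j-k_i+1]_{y_j}\,[\mu_i-\hat\mu_j+1]_{y_j}}.
\end{multline*}
Moreover, if $|\mu|+u=|\lambda|+v$, then
\begin{equation}\label{eq:inv}
\sum_{m\in\Lambda_N}\tau_{km}(\lambda,\mu;u)\,\tau_{ml}(\mu,\lambda;v)=\delta_{kl}.
\end{equation}
\end{thm}

\begin{proof}
Apply $\Phi_l$ to \eqref{eq:conn}, use Lemma \ref{lem:Phi}(ii), and rewrite $F_k(\lambda;\hat\mu-y)/F_k(\lambda;\hat\mu)$ by \eqref{eq:poch}. For \eqref{eq:inv}, use \eqref{eq:conn} twice and Lemma \ref{lem:Phi}(iii).
\end{proof}

For $n=2$ we have $y_2=-y_1$, and the sum is a terminating ${}_{10}\omega_9$, as in \cite[Lemma 4.4]{KNR}.

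In \eqref{eq:inv} the range of the first series depends on $m$. The following symmetry removes this dependence. In terms of series it is a transformation of the type found in \cite{KN,R06}, but we derive it from Lemma \ref{lem:recB}. Put
\begin{equation}\label{eq:K}
K_l(\mu)=\prod_{j,r}[\mu_j-\mu_r+l_r-l_j+1]_{l_j}=(-1)^{(n-1)|l|}\frac{D(\mu)}{D(\mu-l)}\prod_{i,j}[\mu_j-\mu_i+1]_{l_i},
\end{equation}
where the second equality follows by pairing the factors $(j,r)$ and $(r,j)$. Put also
$$H_{kl}(\lambda,\mu)=\prod_{i,j}[\mu_j-\lambda_i]_{k_i-l_j}.$$

\begin{prop}\label{prop:sym}
For $k,l\in\Lambda_N$,
$$K_l(\mu)\,\tau_{kl}(\lambda,\mu;u)=(-1)^{(n-1)N}\frac{[u+N]}{[u]}\,K_k(\lambda)\,H_{kl}(\lambda,\mu)\,\tau_{lk}(\mu,\lambda+\one;-u-N).$$
\end{prop}

\begin{proof}
The case $N=0$ is trivial. The definitions give
\begin{gather*}
K_l(\mu)=[N]\,\sigma_j(l;\mu)\,K_{l-\omega_j}(\mu-\omega_j)\prod_{r\neq j}[\mu_j-\mu_r]\qquad(l_j\geq1),\\
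H_{kl}(\lambda,\mu)=H_{\omega_i\omega_j}(\lambda,\mu)\,H_{k-\omega_i,l-\omega_j}(\lambda-\omega_i,\mu-\omega_j),\\
L_{ij}(\lambda,\mu;v)\prod_{r\neq j}[\mu_j-\mu_r]=(-1)^{n-1}\frac{[v+1]}{[v]}H_{\omega_i\omega_j}(\lambda,\mu)\,L_{ji}(\mu,\lambda+\one;-v-1)\prod_{r\neq i}[\lambda_i-\lambda_r].
\end{gather*}
Choose $j$ with $l_j\geq1$, and expand the left hand side of the proposition by the first identity and \eqref{eq:tauB}. In each term insert the third identity with $v=u+N-1$, and the induction hypothesis. Using the first identity for $K_k(\lambda)$ and the second identity, we obtain the stated prefactor times
$$\sum_iL_{ji}(\mu,\lambda+\one;-u-N)\,\tau_{l-\omega_j,k-\omega_i}(\mu-\omega_j,\lambda+\one-\omega_i;-u-N+1).$$
By \eqref{eq:tauA} this sum is $\tau_{lk}(\mu,\lambda+\one;-u-N)$.
\end{proof}

We can now define the bi-orthogonal functions. Let $a,b\in\C^{n+1}$, with $A=|a|$ and $B=|b|$ satisfying $A+B=1$. Write
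\begin{gather*}
\ba=(a_1,\dots,a_n),\qquad \bb=(b_1,\dots,b_n),\qquad c=(a_1,\dots,a_{n-1},-b_{n+1}),\\
a'=(a_1+1,\dots,a_{n-1}+1,\,a_{n+1},\,a_n+2-n),\qquad b'=(b_1,\dots,b_n,\,b_{n+1}-1).
\end{gather*}
Note that $|a'|+|b'|=1$. For $k,l\in\Lambda$ and $x\in\C^n$ with $|x|=0$, put
\begin{align}
Q_l(x;a,b)&=\sum_{y\leq l}\frac{D(\ba-y)}{D(\ba)}\prod_j\frac{\prod_i[c_i-a_j-l_i]_{y_j}}{[A-a_j]_{y_j}\prod_{i<n}[a_i-a_j+1]_{y_j}}\prod_{i,j}\frac{[1-b_i-a_j]_{y_j}}{[1-x_i-a_j]_{y_j}},\label{eq:Q}\\
P_k(x;a,b)&=F_k(c;-x)\,Q_k(x;a',b'),\label{eq:P}\\
h_k&=\frac{D(c)}{D(c-k)}\prod_i\frac{[a_{n+1}-c_i]_{k_i}\prod_j[a_j-c_i+1]_{k_i}}{[A-c_i]_{k_i}}.\label{eq:h}
\end{align}
We omit $a,b$ when no confusion can arise, and call $-k_n=k_1+\dots+k_{n-1}$ the degree of $k$.

\begin{thm}\label{thm:disc}
Assume $b_1+\dots+b_n=-N$, and let $k,l\in\Lambda$ have degree at most $N$. Then
$$\sum_{m\in\Lambda_N}W(m)\,P_k(\bb+m)\,Q_l(\bb+m)=\delta_{kl}\,Z\,h_k,$$
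where
$$W(m)=\frac{D(\bb+m)}{D(\bb)}\prod_{i=1}^n\prod_{r=1}^{n+1}\frac{[a_r+b_i]_{m_i}}{[1+b_i-b_r]_{m_i}},\qquad
Z=\frac{(-1)^N\prod_{r=1}^{n+1}[a_r+B]_N}{[1]_N\prod_{i=1}^n[B-b_i]_N}.$$
\end{thm}

\begin{proof}
Put $\bar k=k+N\omega_n\in\Lambda_N$ and $x=\bb+m$. We use \eqref{eq:inv} with
$$\mu=-\bb,\qquad\lambda=c+N\omega_n=(a_1,\dots,a_{n-1},A-1),\qquad u=1-a_{n+1}-b_{n+1},\qquad v=a_n+B.$$
Then $\lambda+v\omega_n=\ba$ and $\lambda-\bar l=c-l$, so Theorem \ref{thm:tau} gives
$$\tau_{m\bar l}(\mu,\lambda;v)=Y_l\,Q_l(x)\prod_{i,j}[a_j+b_i]_{m_i},\qquad
Y_l=\frac{[v+N]\,D(c-l)}{[v]\,D(\lambda)\prod_{i,j}[a_j-\lambda_i+1]_{\bar l_i}}.$$
Since $\lambda+\one-(u+N)\omega_n=(a_1',\dots,a_n')$, it also gives
$$\tau_{m\bar k}(\mu,\lambda+\one;-u-N)=\frac{[u]\,D(\lambda-\bar k)}{[u+N]\,D(\lambda)}\,Q_k(x;a',b')\prod_{i,j}\frac{[a'_j+b_i]_{m_i}}{[a'_j-\lambda_i]_{\bar k_i}}.$$
By \eqref{eq:poch},
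$$H_{\bar km}(\lambda,\mu)=(-1)^{nN}F_k(c;-x)\prod_j\frac{[B-b_j]_N}{[1+b_j-b_{n+1}]_{m_j}\prod_{i<n}[a'_i+b_j]_{m_j}}.$$
Inserting these two formulas and \eqref{eq:K} in Proposition \ref{prop:sym}, we get
\begin{gather*}
\tau_{\bar km}(\lambda,\mu;u)=X_k\,P_k(x)\,\frac{D(\bb+m)}{D(\bb)}\prod_i\frac{[a_{n+1}+b_i]_{m_i}}{\prod_{r=1}^{n+1}[1+b_i-b_r]_{m_i}},\\
X_k=(-1)^N\prod_i\frac{[B-b_i]_N\,[A-\lambda_i]_{\bar k_i}}{[a_{n+1}-\lambda_i]_{\bar k_i}}.
\end{gather*}
Hence the sum in the theorem equals $\delta_{kl}/(X_kY_k)$. Finally, $Y_0=1/\prod_j[a_j+B]_N$, so that $1/(X_0Y_0)=Z$, and $X_0Y_0/(X_kY_k)=h_k$ by \eqref{eq:poch}.
\end{proof}

\begin{remark}
The case $k=l=0$ is the general $A_{n-1}$ elliptic Jackson summation \cite[Theorem 5.1]{R04}. As the matrices involved are square, we also have the dual relation
$$\sum_{k\in\Lambda,\ -k_n\leq N}\frac{P_k(\bb+m)\,Q_k(\bb+m')}{h_k}=\delta_{mm'}\frac{Z}{W(m)},\qquad m,m'\in\Lambda_N.$$
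\end{remark}

\section{Continuous bi-orthogonality for elliptic hypergeometric series}

We now drop the condition $b_1+\dots+b_n=-N$. Let
$$\Gamma(z)=\prod_{i,j\geq0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}$$
be the elliptic gamma function. Rains \cite{Rai} proved the following evaluation, see also \cite[(1.2.1)]{RW}. Let $|\s_r|,|\ts_r|<1$ for $1\leq r\leq n+1$, and suppose that $\mathsf S=\prod_r\s_r$ and $\mathsf T=\prod_r\ts_r$ satisfy $\mathsf{ST}=pq$. Then
\begin{multline}\label{eq:beta}
\frac{\prod_{j\geq1}\big((1-p^j)(1-q^j)\big)^{n-1}}{n!}\int\frac{\prod_{i=1}^n\prod_{r=1}^{n+1}\Gamma(\s_rz_i)\Gamma(\ts_r/z_i)}{\prod_{i\neq j}\Gamma(z_i/z_j)}\,dz\\
=\prod_{r,r'=1}^{n+1}\Gamma(\s_r\ts_{r'})\prod_{r=1}^{n+1}\Gamma(\mathsf S/\s_r)\Gamma(\mathsf T/\ts_r),
\end{multline}
where $dz$ is the normalized Haar measure on the torus $|z_1|=\dots=|z_n|=1$, $z_1\cdots z_n=1$.

Any such parameters can be written as
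$$\s_r=q^{a_r}\ (1\leq r\leq n+1),\qquad\ts_1=pq^{b_1},\qquad\ts_r=q^{b_r}\ (2\leq r\leq n+1),$$
with $A+B=1$. Put $z_i=q^{x_i}$ with $|x|=0$. Then $\prod_i[\xi+x_i]=q^{-n\xi/2}\prod_i\theta(q^\xi z_i)$, so all the functions of $x$ below are functions of $z$. We write $\I(f)=\I_{a,b}(f)$ for the left hand side of \eqref{eq:beta} with $f$ inserted in the integrand, divided by the right hand side. Thus $\I(1)=1$.

\begin{lemma}\label{lem:mom}
Let $k,l\in\Z^{n+1}$ with $|k|=|l|=0$, and assume also $|\s_rq^{k_r}|,|\ts_rq^{l_r}|<1$ for all $r$. Then
$$\I\Big(\prod_{i=1}^n\prod_{r=1}^{n+1}[a_r+x_i]_{k_r}[b_r-x_i]_{l_r}\Big)=\prod_{r,r'=1}^{n+1}[a_r+b_{r'}]_{k_r+l_{r'}}\prod_{r=1}^{n+1}[A-a_r]_{-k_r}[B-b_r]_{-l_r}.$$
\end{lemma}

\begin{proof}
Replace $(a,b)$ by $(a+k,b+l)$ in \eqref{eq:beta}. For $m\in\Z$ and $\rho=m\xi+\binom m2$,
$$\frac{\Gamma(q^{\xi+m})}{\Gamma(q^\xi)}=q^{\rho/2}[\xi]_m,\qquad\frac{\Gamma(pq^{\xi+m})}{\Gamma(pq^\xi)}=(-1)^mq^{-\rho/2}[\xi]_m,$$
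so we need only compare signs and powers of $q^{1/2}$. Put $\eta_1=-1$ and $\eta_r=1$ for $r>1$, and let
$$U=\sum_{r=1}^{n+1}\Big(k_ra_r+\binom{k_r}2\Big),\qquad U'=\sum_{r=1}^{n+1}\eta_r\Big(l_rb_r+\binom{l_r}2\Big),\qquad U''=\sum_{r=1}^{n+1}\eta_rl_r.$$
The integrand acquires the sign $(-1)^{nl_1}$ and the exponent $n(U+U')$. On the right, the factors $\Gamma(\s_r\ts_{r'})$ give $(-1)^{(n+1)l_1}$ and $(n-1)U+(n+1)U'+AU''$. The factors $\Gamma(\mathsf S/\s_r)$ give $U$, and the factors $\Gamma(\mathsf T/\ts_r)$ give $(-1)^{l_1}$ and $-U'+(B-1)U''$. The totals agree because $A+B=1$.
\end{proof}

Let $\A_d$ be the space of functions $f(-x)\prod_j[b_{n+1}-x_j]_{-d}$ with $f\in V_d(0)$. These spaces increase with $d$. By Lemma \ref{lem:Phi}(iii), $\A_d$ has the basis
$$\psi_m(x)=\prod_{j=1}^n\prod_{r=1}^{n+1}[b_r-x_j]_{m_r},\qquad(m_1,\dots,m_n)\in\Lambda_d,\quad m_{n+1}=-d.$$
Define a linear map $M$ from $\A_d$ to functions on the hyperplane $|w|=A-a_{n+1}$ by
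\begin{equation}\label{eq:M}
(M\psi_m)(w)=\prod_{r=1}^{n+1}\Big(\frac{[a_{n+1}+b_r]_{m_r}}{[A+b_r]_{m_r}}\prod_{j=1}^n[w_j+b_r]_{m_r}\Big).
\end{equation}
It is a finite-dimensional form of the $A_{n-1}$ integral transform, cf.\ \cite{SW}. Note that
\begin{equation}\label{eq:range}
M\A_d\subseteq V_d(A-a_{n+1})\cdot\prod_j[w_j-c_n]_{-d}.
\end{equation}
For $y\in\Z^n$ with $|y|=0$, put
$$\varphi_y(x)=\prod_{j=1}^n\frac{\prod_{i=1}^n[a_j+x_i]_{-y_j}}{[A-a_j]_{y_j}\prod_{r=1}^{n+1}[a_j+b_r]_{-y_j}}.$$
Lemma \ref{lem:mom}, applied to $g=\psi_m$, shows that
\begin{equation}\label{eq:eval}
\I(g\varphi_y)=(Mg)(\ba-y),\qquad g\in\A_d,
\end{equation}
provided that $|\ts_{n+1}q^{-d}|<1$ and $|\s_jq^{-y_j}|<1$ for all $j\leq n$.

From now on $\Phi_l$ is the functional \eqref{eq:Phi} with $\mu=c$ and $\hat\mu=\ba$. By \eqref{eq:poch}, the series \eqref{eq:Q} is the sum \eqref{eq:Phi} with $f(\ba-y)$ replaced by $\varphi_y(x)$. Hence
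\begin{equation}\label{eq:IQ}
\I(gQ_l)=\Phi_l(Mg),\qquad g\in\A_d,
\end{equation}
provided that $|\ts_{n+1}q^{-d}|<1$ and $|\s_iq^{-l_i}|<1$ for $i<n$. By \eqref{eq:range} and Lemma \ref{lem:Phi}(i),
\begin{equation}\label{eq:low}
\Phi_l(Mg)=0\qquad\text{if }g\in\A_d\text{ and }d<-l_n.
\end{equation}

The main step is the computation of $MP_k$. For $k\in\Lambda$ write $k^\circ=k-\one+n\omega_n$.

\begin{prop}\label{prop:MP}
Let $k\in\Lambda$ have degree $d$. Then $P_k\in\A_d$ and
$$(MP_k)(w)=\kappa_k\,F_k(c;w),\qquad\kappa_k=\prod_i\frac{[a_{n+1}-c_i]_{k_i}}{[A-c_i]_{k_i}}.$$
\end{prop}

\begin{proof}
Up to a constant, the term of $P_k$ with summation index $y$ is
\begin{equation}\label{eq:term}
\prod_j\Big([b_{n+1}-x_j]_{-d}\,[1-a_{n+1}+y_n-x_j]_{-y_n}\prod_{i<n}[y_i-a_i-x_j]_{k_i-y_i}\Big).
\end{equation}
Since $\sum_{i<n}(k_i-y_i)-y_n=d$, this lies in $\A_d$. The case $d=0$ is trivial, so let $d\geq1$. By \eqref{eq:range},
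$$(MP_k)(w)-\kappa_kF_k(c;w)=f(w)\prod_j[w_j-c_n]_{-d},\qquad f\in V_d(A-a_{n+1}).$$
We show that $f$ vanishes on a hyperplane and on a finite grid.

First let $w_n=A$, and put $x=(-w_1,\dots,-w_{n-1},-a_{n+1})$, so that $|x|=0$. Then \eqref{eq:M} gives $(M\psi_m)(w)=\psi_m(x)$, and therefore $(MP_k)(w)=P_k(x)$. At this $x$ the product \eqref{eq:term} vanishes unless $y=0$. So $P_k(x)=F_k(c;-x)=\kappa_kF_k(c;w)$. It follows that $f(w)=\phi_w(A)f_1(w)$ with $f_1\in V_{d-1}(A-a_{n+1})$.

Next let $m\in\Lambda$ have degree at most $d-1$, and put $y=k^\circ-m$. There is an $i<n$ with $m_i<k_i$. For this $i$ we have $0\leq y_i<k_i$, so $F_k(c;\ba-y)=0$. We claim that also $(MP_k)(\ba-y)=0$. By Lemma \ref{lem:Phi}, the coefficients of $P_k$ in the basis $\psi_m$ are meromorphic in $(p,a,b)$, and hence so is $(MP_k)(\ba-y)$. We may therefore assume that $|\s_r|,|\ts_r|<|q|^{d+n}$ for all $r$, which defines a non-empty open set on which $|p|$ is small. Then the provisos in \eqref{eq:eval} and \eqref{eq:IQ} hold in both applications below.

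The integrand of \eqref{eq:beta} is symmetric in the $\s_r$. So the integrand for $(a',b')$ is a constant multiple of the integrand for $(a,b)$ times
$$\chi(x)=\prod_j\Big([b_{n+1}-x_j]_{-1}\,[a_n+x_j]_{2-n}\prod_{i<n}[a_i+x_j]\Big).$$
By \eqref{eq:poch}, the function $F_k(c;-x)\varphi_y(x)$ is a constant multiple of $\chi(x)g(x)$, where
$$g(x)=\prod_j\Big([b'_{n+1}-x_j]_{1-d}\,[a_n+2-n+x_j]_{d-1+m_n}\prod_{i<n}[a_i-k_i+1+x_j]_{m_i}\Big).$$
The subscripts $d-1+m_n,m_1,\dots,m_{n-1}$ are non-negative and have sum $d-1$. Thus $g$ belongs to the space $\A_{d-1}$ for the parameters $(a',b')$. By \eqref{eq:eval} and \eqref{eq:P},
$$(MP_k)(\ba-y)=\I_{a,b}(P_k\varphi_y)=\mathrm{const}\cdot\I_{a',b'}\big(g\,Q_k(\,\cdot\,;a',b')\big).$$
The last integral is zero by \eqref{eq:IQ} and \eqref{eq:low} for $(a',b')$, which proves the claim.

We conclude that $f_1$ vanishes at $\ba-k^\circ+m$ for all $m\in\Lambda$ of degree at most $d-1$. Lemma \ref{lem:Phi}(iii), applied to $w\mapsto f_1(-w)$ with $\hat\mu=k^\circ-\ba$, gives $f_1=0$.
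\end{proof}

\begin{thm}\label{thm:cont}
Let $k,l\in\Lambda$. Assume that $|\s_r|,|\ts_r|<1$ for all $r$, that $|\ts_{n+1}q^{k_n}|<1$, and that $|\s_iq^{-l_i}|<1$ for $i<n$. Then the functions \eqref{eq:Q} and \eqref{eq:P} satisfy
$$\I(P_kQ_l)=\delta_{kl}\,h_k,$$
with $h_k$ given by \eqref{eq:h}.
\end{thm}

\begin{proof}
By \eqref{eq:IQ} and Proposition \ref{prop:MP}, $\I(P_kQ_l)=\kappa_k\Phi_l(F_k(c;\cdot))$. Now use Lemma \ref{lem:Phi}(ii) with $|k|=|l|=0$.
\end{proof}

\begin{remark}
The inequalities only serve to keep the integration on the torus. For given $k,l$ they can be met when $|p|$ is small. In general the integral is a finite linear combination of beta integrals, and the identity persists under meromorphic continuation. A dimension count then shows that, generically, the $P_k$ of degree at most $d$ form a basis of $\A_d$.
\end{remark}

The poles of $Q_l$ lie in $n-1$ progressions, determined by $a_1,\dots,a_{n-1}$. There is a companion system in which each family has its poles in a single progression. For $y\in\Z^n$ write $a+y=(a_1+y_1,\dots,a_n+y_n,a_{n+1})$, and define
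$$P_k^+(x)=P_k(x;a+k^\circ,b),\qquad Q_l^+(x)=\varphi_{-l}(x)\,Q_l(x;a+l,b).$$

\begin{thm}\label{thm:plus}
Let $k,l\in\Lambda$. Assume that $|\s_r|,|\ts_r|<1$ for all $r$, that $|\ts_{n+1}q^{k_n}|<1$, and that $|\s_nq^{l_n}|<1$. Then
$$\I(P_k^+Q_l^+)=\delta_{kl}\prod_i\frac{[a_{n+1}-c_i^+]_{k_i}\prod_j[a_j+k_j-c_i^+]_{k_i}}{[A-c_i^+]_{k_i}},$$
where $c^+=(a_1+k_1-1,\dots,a_{n-1}+k_{n-1}-1,-b_{n+1})$.
\end{thm}

\begin{proof}
The space $\A_d$ and the map $M$ depend on $a$ only through $a_{n+1}$ and $A$. They are therefore the same for $a$, $a+k^\circ$ and $a+l$. By Proposition \ref{prop:MP} we have $P_k^+\in\A_{-k_n}$ and $MP_k^+=\kappa^+F_k(c^+;\cdot)$, where $\kappa^+=\prod_i[a_{n+1}-c_i^+]_{k_i}/[A-c_i^+]_{k_i}$.

The functionals $f\mapsto\I_{a,b}(f\varphi_{-l})$ and $\I_{a+l,b}$ are proportional, and both take the value $1$ at $f=1$. So \eqref{eq:IQ} gives
$$\I(P_k^+Q_l^+)=\kappa^+\,\Phi_l(F_k(c^+;\cdot)),$$
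where $\Phi_l$ now belongs to the parameters $(a+l,b)$. This functional involves only points with $w_i-a_i\in\{0,\dots,l_i\}$ for $i<n$, whereas $F_k(c^+;w)=0$ if $w_i-a_i\in\{0,\dots,k_i-1\}$. Hence the result is zero unless $k_i\leq l_i$ for all $i<n$. If these inequalities hold and $k\neq l$, it is zero by \eqref{eq:low}. If $k=l$, only the term $w=\ba+k$ survives, and its coefficient is $1$.
\end{proof}

\begin{remark}
Reversing the order of summation shows that $Q_l^+$ is a constant multiple of
$$\sum_{y\leq l}\frac{D(\ba+y)}{D(\ba)}\prod_j\Big(\frac{[a_j+B]_{y_j}}{[a_j+b_{n+1}+l_n+1]_{y_j}}\prod_{i<n}\frac{[a_j-a_i-l_i]_{y_j}}{[a_j-a_i+1]_{y_j}}\prod_i\frac{[a_j+x_i]_{y_j}}{[a_j+b_i]_{y_j}}\Big).$$
For $n=2$ these are Spiridonov's functions, and Theorem \ref{thm:plus} is the one-index case of his bi-orthogonality relation \cite{Sp}. For general $n$, if $a_i+b_i$ is a negative integer and $x_i-b_i$ is a non-negative integer for each $i<n$, the series has the shape of those that are bi-orthogonal on a box in \cite[Theorem 7.2]{R11}.
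\end{remark}

\end{document}
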